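\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The number of adjoint orbits]{The number of orbits of a finite reductive group on its Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} We give a single formula for the number of orbits of a finite reductive group on its Lie algebra, valid for every connected reductive group over every finite field. We evaluate it for all simple groups, including the spin, half-spin and exceptional groups in bad characteristic. Among simple groups of a given rank over a given field, the symplectic group turns out to have the most orbits, and this gives optimal upper bounds. We also count the components of maximal dimension of the associated commuting variety.
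\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group of rank $r$ over $K=\overline{\mathbb{F}}_p$, with Lie algebra $\g$ and Weyl group $W$. Let $F$ be the Frobenius map of an $\mathbb{F}_q$-structure on $G$, and let $k(\g)$ be the number of orbits of $G^F$ on $\g^F$.

The analogous problem for conjugacy classes of $G^F$ is studied in \cite{FG}. Fulman, Guralnick and Stong \cite{FGS} recently found generating functions for the number of adjoint orbits of $GL(n,q)$, $GU(n,q)$ and $Sp(2n,q)$, of $O(2n+1,q)$ for $q$ odd, and of $O^{\pm}(2n,q)$ for $q$ even. They deduced bounds of the form $q^r+Cq^{r-1}$, and discovered that the symplectic and orthogonal counts in characteristic $2$ have order $rq^r$ instead. Their arguments use canonical forms on the natural module, one family at a time. Nilpotent orbits are known in all types and characteristics; see \cite{He,HS,LS,X1}.

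In this paper we determine $k(\g)$ for all $G$ and $F$, with no condition on $p$ or $q$. To state the answer we need Lusztig's list of cuspidal central characters \cite{L1}. For $S$ simple and simply connected, call a complex character $\chi$ of the finite group $Z(S)$ {\it cuspidal} in the following cases.
\begin{enumerate}
\item $S=SL(d)$ and $\chi$ has order $d$.
\item $S=Sp(2m)$, $p\ne2$, $m$ is a triangular number and $\chi(-1)=(-1)^m$.
\item $S=Spin(j^2)$, $p \ne 2$, $\chi$ factors through $Z(SO(j^2))$, and $\chi(-1)=(-1)^{j/2}$ if $j$ is even.
\item $S=Spin(N)$, $p\neq 2$, $N$ is triangular and $\chi$ does not factor through $Z(SO(N))$.
\item $S=E_6$ or $E_7$ and $\chi\ne1$; or $S=G_2$, $F_4$ or $E_8$.
\end{enumerate}
A {\it cuspidal datum} of $G$ is a pair $(L,\chi)$, where $L$ is a Levi subgroup and $\chi$ is a character of $Z(L)/Z(L)^\circ$ which pulls back to a cuspidal character for each simple factor of the simply connected cover of $[L,L]$. For instance $(T,1)$ is a cuspidal datum if $T$ is a maximal torus. Put $W_L=N_G(L)/L$ and $\z_L=\Lie Z(L)^\circ$.

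\begin{thm} \label{main} For every $G$ and $F$,
\[ k(\g)=\sum_{(L,\chi)}\ \sum_{w} q^{\dim \z_L^w}. \]
Here $(L,\chi)$ runs over $F$-stable representatives of the $F$-stable $G$-classes of cuspidal data, and $w$ runs over representatives of the $F$-stable conjugacy classes of $W_L$. The number of terms is the number of nilpotent $G^F$-orbits.
\end{thm}

The last sentence explains the observation in \cite{FGS} that putting $q=1$ counts nilpotent orbits. The theorem also explains characteristic $2$: the sign changes in the Weyl group of $Sp(2r)$ form $r+1$ classes, and when $p=2$ they all act trivially on $\ft=\Lie T$.

For the classical groups of all isogeny types the sum is evaluated in Theorems \ref{typeA}, \ref{odd} and \ref{even}. For the remaining simple groups it is as follows.

\begin{thm} \label{exc} For $G$ adjoint, $k(\g)$ is given by the table below, where $E_6^+=E_6$ and $E_6^-={}^2E_6$. For $G$ simply connected it is the same, with two exceptions. In type $E_6^\epsilon$ with $3\mid q-\epsilon$ one adds the value for $G_2$, and in type $E_7$ with $q$ odd one adds the value for $F_4$.
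\[ \begin{array}{l|l|l}
{}^3D_4 & p\ge3 & q^4+q^3+q^2+q+3\\
 & p=2 & 2q^4+2q^3+3q^2\\ \hline
G_2 & p\ge5 & q^2+2q+4\\
 & p=3 & q^2+3q+3\\
 & p=2 & 2q^2+2q+3\\ \hline
F_4 & p\ge5 & q^4+2q^3+5q^2+8q+10\\
 & p=3 & q^4+2q^3+6q^2+8q+9\\
 & p=2 & 2q^4+5q^3+10q^2+5q+4\\ \hline
E_6^\epsilon & p\ge5 & q^6+q^5+2q^4+3q^3+7q^2+6q+5\\
 & p=3 & q^6+q^5+2q^4+5q^3+8q^2+8q\\
 & p=2 & q^6+q^5+3q^4+4q^3+7q^2+5q+4\\ \hline
E_7 & p\ge5 & q^7+q^6+2q^5+4q^4+9q^3+13q^2+18q+12\\
 & p=3 & q^7+q^6+2q^5+4q^4+10q^3+14q^2+17q+11\\
 & p=2 & 2(q^7+q^6+3q^5+4q^4+8q^3+7q^2+6q)\\ \hline
E_8 & p\ge7 & q^8+q^7+2q^6+3q^5+8q^4+12q^3+24q^2+31q+31\\
 & p=5 & q^8+q^7+2q^6+3q^5+8q^4+12q^3+25q^2+31q+30\\
 & p=3 & q^8+q^7+2q^6+3q^5+10q^4+14q^3+27q^2+29q+26\\
 & p=2 & 2q^8+2q^7+5q^6+7q^5+16q^4+19q^3+28q^2+19q+15
\end{array} \]
\end{thm}

Let $\sigma_r$ be the number of orbits of $Sp(2r,q)$ on $\mathfrak{sp}(2r,q)$. The next result shows that the bounds proved for $\sigma_r$ in \cite{FGS} hold for every simple group.

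\begin{thm} \label{bound} If $G$ is simple of rank $r$, then $q^r<k(\g)\le\sigma_r$. Consequently:
\begin{enumerate}
\item If $q$ is odd, then $k(\g)<q^r\prod_{i\ge1}(1+q^{-i})^2/(1-q^{-i})<4.38\,q^r$.
\item If $q$ is even, then $k(\g)<(r+1)q^r\prod_{i\ge1}(1-q^{-i})^{-2}<12(r+1)q^r$.
\end{enumerate}
For each $q$, the infinite product is the best constant valid for all $r$.
\end{thm}

The shape of Theorem \ref{main} comes from the generalized Springer correspondence \cite{L1}. Compare Gunningham \cite{Gu}, who describes equivariant $D$-modules on a complex reductive Lie algebra in terms of the actions of $W_L$ on $\z_L$. In very good characteristic the theorem is a fairly direct consequence of \cite{L1}. The difficulty for small $p$ is that centralizers of semisimple elements of $\g$ need not be Levi subgroups, or even connected. As in Aubert, Moussaoui and Solleveld \cite{AMS}, we handle disconnected groups by Clifford theory. This produces $2$-cocycles, and the main step is to show that they vanish when the component group is a $p$-group. The proof depends on the classification of nilpotent orbits.

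Section 2 proves Theorem \ref{main}. Sections 3 to 5 go through the simple groups, giving first the formula and then the bound. Section 6 treats commuting varieties.

\section{Reductive groups}

\subsection{Preliminaries}

Algebraic groups are identified with their groups of $K$-points. Suppose that an algebraic group $H$ acts on a set $X$ with closed stabilizers $H_x$. Put $A_H(x)=H_x/H_x^\circ$, and let $\cP(H,X)$ be the set of $H$-orbits of pairs $(x,\rho)$ with $x \in X$ and $\rho\in\Irr A_H(x)$.

\begin{lem} \label{lang} If $H$ is connected and a Frobenius map $F$ of $H$ acts compatibly on $X$, then $H^F$ has $|\cP(H,X)^F|$ orbits on $X^F$.
\end{lem}

\begin{proof} By the Lang--Steinberg theorem an $F$-stable orbit contains a fixed point $x$, and its $H^F$-orbits of fixed points correspond to the $F$-classes of $A_H(x)$ \cite[21.11]{MT}. These are as numerous as the $F$-stable irreducible characters.
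\end{proof}

When $H^\circ$ is reductive, we take for $X$ the set $\cN=\cN(H)$ of nilpotent elements of $\Lie H$, or the set $\cC=\cC(H)$ of cuspidal data of $H^\circ$. For $H$ connected, each pair has a {\it central character}. On $\cN$ it is the character by which $Z(H)$ acts in $\rho$, and on $\cC$ it is $\chi|_{Z(H)}$. Since $Z(H)\to Z(L)/Z(L)^\circ$ is onto, this restriction determines $\chi$, and $N_H(L)$ fixes $\chi$. A central isogeny induces a bijection on nilpotent elements, and we identify them in this way.

Now let $H$ be connected, and let a group $\Delta$ generated by automorphisms and Frobenius maps act compatibly on $H$ and $X$. Let $\xi\in\cP(H,X)$ be the orbit of $(x,\rho)$. The stabilizer $R$ of $(x,\rho)$ in $H\rtimes\Delta$ satisfies $R/H_x=\Delta_\xi$. By Schur's lemma, $\rho$ extends to a projective representation $\tilde\rho$ of $R$ whose factor set is inflated from $\Delta_\xi$. Let $o(\xi)\in H^2(\Delta_\xi,\CC^*)$ be its class. It is trivial exactly when $\rho$ extends to a representation of $R$.

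\begin{lem} \label{kill}
\begin{enumerate}
\item The order of $o(\xi)$ divides $|A_H(x)|^2$.
\item If $\Gamma$ is a finite normal subgroup of $\Delta_\xi$ and $\Delta_\xi/\Gamma$ embeds in $\ZZ$, then the order of $o(\xi)$ divides $|\Gamma|^2$.
\end{enumerate}
\end{lem}

\begin{proof} Put $a=|A_H(x)|$. Then $(\det\tilde\rho)^a$ is a function on $\Delta_\xi$ whose coboundary is the $a\rho(1)$th power of the factor set, and $\rho(1)$ divides $a$. For the second part, the Hochschild--Serre spectral sequence gives $H^2(\Delta_\xi,\CC^*)$ a filtration with two factors, which are subquotients of $H^1(\Gamma,\CC^*)$ and $H^2(\Gamma,\CC^*)$.
\end{proof}

\subsection{Nilpotent orbits}

Let $S$ be simple and simply connected, with adjoint group $\bar S$ and unipotent variety $\mathcal U$. Fix a pinning. Let $\Omega\le\Sym_3$ be the group of graph automorphisms, let $F_0$ be the split Frobenius map over $\mathbb{F}_p$, and put $\cA=\Omega\times\langle F_0\rangle$. We use four known results.

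\medskip

(A) Let $p$ be good. There is a canonical bijection $\cP(S,\mathcal U)\to\cP(S,\cC)$ preserving central characters. This is the generalized Springer correspondence \cite[6.5, 9.2]{L1}, combined with the fact that cuspidal local systems are classified by their central characters as in the introduction \cite[Sections 10, 14, 15]{L1}. Being canonical, it commutes with $\cA$; see also \cite[24.2]{L2}.

(B) Let $p$ be good. There is an $S$-equivariant bijection $\mathcal U\to\cN$. Outside type $A$, the centralizer in $\Lie S$ of $e \in \cN$ is $\Lie C_S(e)$. See \cite[I.5, III.3.12]{SS}.

(C) Let $p$ be arbitrary. The group $W\times A_{\bar S}(e)$ acts on the top cohomology $V_e$ of the Springer fiber of $e\in\cN$, with coefficients in $\overline{\mathbb{Q}}_l\cong\CC$. Each $\psi\in\Irr W$ occurs in $V_e$ for just one orbit of $e$, the module $\rho=\Hom_W(\psi,V_e)$ is then irreducible, and $\psi\mapsto(e,\rho)$ is injective. In types $B$, $C$, $D$ with $p=2$ it is a bijection onto $\cP(S,\cN)$. See \cite{X1} and \cite[Section 1]{X2}. The action of $W$ is defined by intermediate extension from the $W$-covering of the regular semisimple set of $\Lie\bar S$, so it is compatible with $\cA$.

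(D) In every characteristic, $|\cP(\bar S,\cN)|=7,26,25,60,113$ in types $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ respectively. For $E_6$, and for $E_7$ with $p\ne2$, the nilpotent orbits have the same Bala--Carter labels, dimensions and groups $A_{\bar S}(e)\in\{1,\Sym_2,\Sym_3\}$ as in good characteristic. These facts are read from the tables of nilpotent classes in \cite[Chapter 22]{LS}, the first by adding the class numbers of the component groups; see also \cite{HS}.

\begin{thm} \label{simple}
\begin{enumerate}
\item There is an $\cA$-equivariant bijection $\cP(S,\cN)\to\cP(S,\cC)$ preserving central characters.
\item With $\Delta=\cA$, the class $o(\xi)$ has finite order prime to $p$ for every $\xi$ in either set.
\end{enumerate}
\end{thm}

\begin{proof} We prove the first part in three cases.

\medskip

{\bf Case 1}: $p$ is good. By (A), it suffices to show that the bijection $\cP(S,\mathcal U)\to\cP(S,\cN)$ given by (B) commutes with $\cA$. In type $A$ this holds because a pair is determined by its Jordan type and central character. In the other types we show that the bijection does not depend on the choice made in (B). This is enough, as $\cA$ permutes the choices. (For orbits this is due to Serre \cite[Appendix]{Mc}.)

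Two choices send $u \in \mathcal U$ to elements $e,e'$ with the same centralizer $C$. As $e'\in\Lie C$, they commute, so the line through them consists of nilpotent elements fixed by $C$. Its points with centralizer of dimension $\dim C$ form an open, hence irreducible, subset $U$. There are finitely many nilpotent orbits, and those meeting $U$ have equal dimension, so $U$ lies in one orbit. If $ge\in U$, then $C\le gCg^{-1}$, which forces equality. Thus $U\subseteq N_S(C)e$, and since $U$ is connected, $e'\in N_S(C)^\circ e$. As $N_S(C)^\circ$ acts trivially on $C/C^\circ$, the two bijections agree.

\medskip

{\bf Case 2}: $p$ is bad and the central character is trivial. The cuspidal data are $(T,1)$ and, in types $G_2$, $F_4$, $E_8$, also $(S,1)$. By (C) and (D), the equivariant injection $\Irr W\to\cP(\bar S,\cN)$ misses exactly one pair in these three types and none otherwise. The missing pair is necessarily fixed by $\cA$, and we match it with $(S,1)$.

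\medskip

{\bf Case 3}: $p$ is bad and the central character $\chi$ is nontrivial. Then $(S,p)$ is $(E_6,2)$ or $(E_7,3)$. The cuspidal data are as in good characteristic: $L=S$, or $L$ has type $2A_2$, respectively $(3A_1)''$.

If $e$ is distinguished in the Levi subgroup $M$, then $Z(M)^\circ$ is a maximal torus of $C_S(e)$. So $Z(S)$ embeds in $A_S(e)$ exactly when $Z(M)$ is disconnected. In that case $A_S(e)$ has $|\Irr A_{\bar S}(e)|$ characters over $\chi$, because $A_{\bar S}(e)$ has trivial Schur multiplier. By (D), the number of pairs with central character $\chi$ is the same as in good characteristic. Hence it is the same for $\cN$ and $\cC$.

It remains to see that the stabilizer of $\chi$ in $\cA$ fixes all these pairs. For $\cC$ this holds because $\cA$ acts on $W$ by inner automorphisms. For $\cN$, the labels and dimensions show that $\cA$ fixes each orbit. In $E_6$ the relevant groups $A_S(e)$ are cyclic of order $3$ or $6$, so $\rho$ is determined by $\chi$ and its order.

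In $E_7$ we have $\cA=\langle F_0\rangle$. By Brauer's permutation lemma it suffices to show that $F_0$ fixes the $S$-orbit of $(e,a)$ for each $a\in A_S(e)$. This group has at most one class of elements of order $3$ and one of order $6$, and its other elements satisfy $a^4=1$. So assume $a^4=1$. As in \cite{So}, lift $a$ to a semisimple element $t$, which we may take in $T$. Let $F'$ be $F_0$ followed by conjugation by a representative of $-1\in W$. Then $F'(t)=t^{-3}$. Also $F'$ preserves each simple factor of $C_S(t)$, and up to an inner automorphism acts on it as $F_0$ times the opposition involution. These factors have type $A$, $D$, $E_6$ or $E_7$, and such a map fixes all their nilpotent orbits: graph automorphisms move orbits only in type $D_{2m}$, where the opposition involution is trivial. So $F'(e)$ is conjugate to $e$ under $C_S(t)$, and $F'(e,a)$ is conjugate to $(e,a^{-3})=(e,a)$. This proves the first part.

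\medskip

For the second part, consider first $\xi=((L,\chi),\psi)$ with $L$ a standard Levi subgroup. Subgroups of $\Omega$ have trivial Schur multiplier, so $\psi$ extends to its stabilizer in $N_{S\rtimes\Omega}(L)/L$. The map $F_0$ centralizes this group, and we let it act as the identity. Thus $o(\xi)=1$.

Now let $\xi=(e,\rho)$. By Lemma \ref{kill} we may assume that $p$ divides both $|A_S(e)|$ and $|\Omega\cap\cA_\xi|$. In type $A$ the group $A_S(e)$ is a quotient of $Z(S)$, and in type $D$ it is a $2$-group. So $p=2$ and $S$ has type $D$ or $E_6$. The central character is trivial, since $\Omega$ inverts $Z(E_6)$. By Case 2, $\rho=\Hom_W(\psi,V_e)$ for some $\psi$, and $\cA_\xi$ fixes $\psi$. By the previous paragraph $\psi$ extends to $W\rtimes\cA_\xi$. The group $R$ acts on $V_e$, normalizing the action of $W$ through its quotient $\cA_\xi$. Hence $R$ acts on $\Hom_W(\psi,V_e)$, and $o(\xi)=1$.
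\end{proof}

We can now treat the disconnected groups that we need.

\begin{thm} \label{disc} Suppose that $H^\circ$ is reductive, $H/H^\circ$ is a $p$-group, and $F$ is a Frobenius map of $H$. Then $|\cP(H,\cN)^F|=|\cP(H,\cC)^F|$.
\end{thm}

\begin{proof} Fix a pinning of $H^\circ$. Its stabilizer in $H$ is an extension of $H/H^\circ$ by $Z=Z(H^\circ)$. The $p$th power map is bijective on $Z$, so the first and second cohomology groups of $H/H^\circ$ with values in $Z$ vanish. Thus the stabilizer contains a complement $\Gamma$ to $Z$, unique up to $Z$-conjugacy. Composing $F$ with conjugation by an element of $H^\circ$ changes neither side of the theorem. So we may assume that $F$ preserves the pinning and $\Gamma$. Put $\Delta=\Gamma\rtimes\langle F\rangle$, so that $H\rtimes\langle F\rangle=H^\circ\rtimes\Delta$.

Let $\tilde H=S_1\times\dots\times S_m$ be the simply connected cover of $[H^\circ,H^\circ]$, and let $X$ be $\cN$ or $\cC$. Then $\cP(H^\circ,X)$ consists of those elements of $\cP(\tilde H,X)=\prod_i\cP(S_i,X)$ whose central character factors through $Z(\tilde H)\to Z/Z^\circ$. The group $\Delta$ permutes the pinned groups $S_i$, and the stabilizer of $S_i$ acts on it through $\cA$. Apply Theorem \ref{simple}(1), using the same bijection for isomorphic factors. This gives an isomorphism of $\Delta$-sets
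\begin{equation} \label{iso} \cP(H^\circ,\cN)\cong\cP(H^\circ,\cC). \end{equation}

We claim that $o(\xi)=1$ for each $\xi\in\cP(H^\circ,X)$. This may be checked for $\tilde H$. Write $x=(x_i)$ and $\rho=\bigotimes\rho_i$, and let $R_i$ be the subgroup of $R$ normalizing $S_i$. It maps to the stabilizer of $(x_i,\rho_i)$ in $S_i\rtimes\cA$. By Theorem \ref{simple}(2), $\rho_i$ extends to a projective representation of $R_i$ whose factor set is inflated from $R_i/\tilde H_x$ and takes values in the $N$th roots of unity, for some $N$ prime to $p$. Tensor induce this to $R$, and take the tensor product over representatives $i$ of the $R$-orbits of factors. The result extends $\rho$. Its factor set is inflated from $\Delta_\xi$, with values which are products of the previous values. So $o(\xi)^N=1$. On the other hand $o(\xi)$ has $p$-power order by Lemma \ref{kill}(2). This proves the claim.

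Restriction of representations defines an $F$-equivariant surjection $\cP(H,X)\to\cP(H^\circ,X)/\Gamma$. Let $\Gamma\xi$ be an $F$-stable orbit, choose $\delta\in\Gamma F$ fixing $\xi$, and extend $\rho$ to a representation $\tilde\rho$ of $R\le H^\circ\rtimes\Delta$. By the theorems of Clifford and Gallagher \cite[6.11, 6.17]{Is}, the fiber over $\Gamma\xi$ is in bijection with $\Irr\Gamma_\xi$, where $\theta$ corresponds to the representation of $H_x$ induced from $\tilde\rho|_{R\cap H}\otimes\theta$. The map $F$ acts on the fiber as any lift of $\delta$ to $R$ does, and such a lift fixes the class of $\tilde\rho|_{R\cap H}$. So $F$ has $|(\Irr\Gamma_\xi)^\delta|$ fixed points there. Hence $|\cP(H,X)^F|$ depends only on the $\Delta$-set $\cP(H^\circ,X)$, and \eqref{iso} finishes the proof.
\end{proof}

\subsection{General orbits}

Let $s\in\g$ be semisimple and put $H=C_G(s)$. Then $s\in\ft=\Lie T$ for some maximal torus $T$, the group $H^\circ$ is reductive with root system $\{\alpha: d\alpha(s)=0\}$, and $\Lie H$ is the centralizer of $s$ in $\g$ \cite[9.1, 11.8, 13.19]{Bo}. Write $Y$ for the cocharacter lattice of $T$, so that $\ft=Y\otimes K$. The first part of the next lemma goes back to Steinberg \cite{St}.

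\begin{lem} \label{cent}
\begin{enumerate}
\item $H/H^\circ$ is a $p$-group.
\item $\cC(H)=\{(L,\chi)\in\cC(G): s\in\z_L\}$.
\end{enumerate}
\end{lem}

\begin{proof} By conjugacy of maximal tori, $H/H^\circ$ is the quotient of the stabilizer $W_s$ by the Weyl group of $H^\circ$. If $w\in W_s$ has order prime to $p$, then $s\in\ft^w=Y^w\otimes K$. Now $w$ is a product of reflections in roots vanishing on $Y^w$, and these are roots of $H^\circ$. This proves the first part.

If $L$ is a Levi subgroup of $G$ with $s\in\z_L$, then $L\le H^\circ$, so $L$ is a Levi subgroup of $H^\circ$. Conversely let $(L,\chi)\in\cC(H)$; we may assume $T\le L$. The list of cuspidal characters shows that $p$ does not divide the determinant of the Cartan matrix of $L$. So the differentials of the simple roots of $L$ are linearly independent, and their common kernel in $\ft$ is $\z_L$. Thus $s\in\z_L$. The connected group $C_G(Z(L)^\circ)$ therefore lies in $H^\circ$, and so equals $L$.
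\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Let $\cD$ be the set of triples $(L,\chi,s)$ with $(L,\chi)\in\cC(G)$ and $s\in\z_L$. Both $\cP(G,\g)$ and $\cP(G,\cD)$ map to the set of semisimple orbits in $\g$. Take an $F$-stable semisimple orbit, an $F$-fixed point $s$ in it, and $H=C_G(s)$. By the Jordan decomposition and Lemma \ref{cent}, the two fibers are $\cP(H,\cN)$ and $\cP(H,\cC)$. So Theorem \ref{disc} gives $|\cP(G,\g)^F|=|\cP(G,\cD)^F|$. By Lemma \ref{lang}, $k(\g)$ is the number of $G^F$-orbits on $\cD^F$.

Fix an $F$-stable datum $(L,\chi)$. The $G^F$-classes of its $F$-stable conjugates correspond to the $F$-classes of elements $v\in W_L$. The orbits of triples over such a class correspond to the orbits of $C_{W_L}(vF)$ on $\z_L^{vF}$. An element $w$ of this centralizer has $q^{\dim\z_L^w}$ fixed points on $\z_L^{vF}$. By the orbit counting lemma, the class of $(L,\chi)$ contributes
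\[ \frac{1}{|W_L|}\sum_{w\in W_L}q^{\dim\z_L^w}\,|\{v\in W_L: vF(w)v^{-1}=w\}|. \]
The last factor is $|C_{W_L}(w)|$ if the class of $w$ is $F$-stable, and $0$ otherwise. This gives the formula. The number of terms is $|\cP(G,\cC)^F|$, which is the number of nilpotent orbits by Theorem \ref{disc} and Lemma \ref{lang}.
\end{proof}

{\it Remark:} A linear map and its transpose have fixed spaces of the same dimension. So $k(\g)$ is also the number of coadjoint orbits. For the same reason we may replace $Y$ by its dual lattice when computing $\dim\ft^w$.

\section{$SL(n,q)$ and $SU(n,q)$}

Define $f_n$ and $b_n$ by
\[ \sum_{n\ge0}f_nu^n=\prod_{i\ge1}\frac1{1-qu^i},\qquad \sum_{n\ge0}b_nu^n=\prod_{i\ge1}\frac1{(1-qu^i)(1-u^i)}. \]
A term whose subscript is not a nonnegative integer is $0$. Thus $f_n=\sum_{\lambda\vdash n}q^{\ell(\lambda)}$, where $\ell(\lambda)$ is the number of parts; this is Theorem \ref{main} for $GL(n,q)$ and $GU(n,q)$. Adding a part $1$, or deleting a largest part, shows that
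\begin{equation} \label{growth} f_{n+1}\ge qf_n,\qquad b_{n+1}\ge qb_n,\qquad f_{n+1}\le q(f_0+\dots+f_n). \end{equation}
The symplectic counts of \cite{FGS}, which we recover in Section 4, can be written
\begin{equation} \label{sigma} \sigma_n=\sum_{j\ge0}b_{n-j(j+1)/2}\quad(q\text{ odd}),\qquad \sigma_n=\sum_{j=0}^nf_jf_{n-j}\quad(q\text{ even}). \end{equation}

\begin{thm} \label{typeA} Let $G$ be the quotient of $SL(n)$ by the central subgroup scheme $\mu_m$, where $m\mid n$. Put $\epsilon=1$ in the split case and $\epsilon=-1$ in the unitary case. Let $\nu\in\{0,1,2\}$ be the number of entries of $(m,n/m)$ divisible by $p$. Then, with $\varphi$ denoting Euler's function,
\[ k(\g)=\frac1q\sum_{d\,\mid\,\gcd(n/m,\,q-\epsilon)}\varphi(d)\left(f_{n/d}+(q^\nu-1)f_{n/(dp)}\right). \]
\end{thm}

\begin{proof} There are $\varphi(d)$ $F$-stable characters of $Z(G)$ of order $d$ for each $d$ in the sum, and no others. Each belongs to one class of cuspidal data, where $L$ has $n/d$ blocks of size $d$. Here $W_L=\Sym_{n/d}$, all its classes are $F$-stable, and $Z(L)^\circ$ has the same cocharacter lattice as a maximal torus of $SL(n/d)/\mu_m$. As $p\nmid d$, it suffices to treat $d=1$. We must show that if $w$ has cycle type $\lambda$ with $\ell$ parts, then $\dim\ft^w$ is $\ell-1+\nu$ when $p$ divides every part, and $\ell-1$ otherwise.

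If $\nu\le1$, then $\ft$ or its dual is the module $V$ of vectors in $K^n$ with sum $0$, and the assertion is clear. Suppose $\nu=2$, and let $Q\subset Y\subset P$ be the coroot and coweight lattices. Both maps $Q\otimes K\to\ft\to P\otimes K$ have rank $n-2$, as does their composite. Hence $\ft\cong V/K\mathbf 1\oplus K$, where $\mathbf 1=(1,\dots,1)$. Consider the $v\in K^n$ with $(w-1)v\in K\mathbf 1$. If some part is prime to $p$, these are the fixed vectors, and those in $V$ form a space of dimension $\ell-1$. Otherwise they form a space of dimension $\ell+1$. This space lies in $V$, because $p^2\mid n$ implies $p\mid\sum_i\binom{\lambda_i}2$. In both cases the dimension found is $\dim\ft^w$.
\end{proof}

\begin{thm} \label{boundA} If $G$ is simple of type $A_r$, then $k(\g)\le\sigma_r$.
\end{thm}

\begin{proof} Let $n=r+1\ge5$. Since $p^\nu$ divides $n/d$, \eqref{growth} gives $(q^\nu-1) f_{n/(dp)}\le f_{n/d}$. Also $\sum_{d>1}\varphi(d)\le q$. So the terms with $d>1$ contribute at most $2f_{\lfloor n/2\rfloor}\le2f_{r-2}$.

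If $q$ is odd, then $(q^\nu-1)f_{n/p}/q\le f_{r-1}$, because $n/p+1\le r-1$. Hence
\[ k(\g)\le(f_0+\dots+f_r)+f_{r-1}+2f_{r-2}\le b_r+b_{r-1}\le\sigma_r. \]
If $q$ is even, then $f_1\ge2$ and $f_2\ge6$, so
\[ k(\g)\le2(f_0+\dots+f_r)+2f_{r-2}\le2(f_1+\dots+f_r)+4f_{r-2}\le\sigma_r. \]

For $r=1,2,3$ and $q$ odd, Theorem \ref{typeA} bounds $k(\g)$ by $q+2$, $q^2+2q$ and $q^3+q^2+3q+4$, while $\sigma_r$ is $q+2$, $q^2+3q+3$ and $q^3+3q^2+6q+6$. For $q$ even the bounds are $2q$, $q^2+q+3$ and $2q^3+2q^2+q$, while $\sigma_r$ is $2q$, $3q^2+2q$ and $4q^3+4q^2+2q$.
\end{proof}

\section{Symplectic and orthogonal groups}

Let $G$ be simple of type $B_n$, $C_n$ or $D_n$, of any isogeny type; ${}^3D_4$ is left to the next section. In type $D_n$ put $\epsilon=1$ if $F$ is split and $\epsilon=-1$ otherwise.

Classes of $W$ are described by signed cycle types. In type $D_n$ the number of negative cycles is even, and a type in which all cycles are positive of even length gives two classes. These two are interchanged by $F$ if $\epsilon=-1$. In all other cases a class is $F$-stable.

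\subsection{Odd characteristic}

Let $e(m)$ be the number of partitions of $m$ with an even number of parts, and put $d_n^\epsilon=\sum_je(n-j)f_j+\epsilon f_{n/2}$.

\begin{thm} \label{odd} Let $q$ be odd. Then $k(\g)=\sum_\chi k_\chi$, where $\chi$ runs over the $F$-stable characters of $Z(G)$. Viewing $\chi$ as a character of the center of the simply connected cover $S$, the terms are as follows.
\begin{enumerate}
\item If $S=Sp(2n)$, then $k_\chi=\sum_mb_{n-m}$, summed over the triangular numbers $m\ge0$ with $(-1)^m=\chi(-1)$.
\item If $S=Spin(2n+1)$ and $\chi=1$, then $k_\chi=\sum_{j\ge0}b_{n-2j(j+1)}$.
\item If $S=Spin(2n)$ and $\chi$ factors through $Z(SO(2n))$, then $k_\chi=\sum_jb_{n-2j^2}$, summed over $j\ge1$ with $(-1)^j=\chi(-1)$, with an extra term $d_n^\epsilon$ if $\chi=1$.
\item If $S=Spin(N)$ and $\chi$ does not factor through $Z(SO(N))$, then $k_\chi=\sum_m b_{(N-m)/4}$, summed over the triangular numbers $m\ge0$.
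\end{enumerate}
\end{thm}

\begin{proof} The Levi subgroups in the cuspidal data have shape $GL(1)^i\times Sp(2m)$ in the first case, $GL(1)^i\times SO(j^2)$ in the next two, and $GL(2)^i\times SO(m)$ in the last \cite[Sections 10, 14]{L1}. For a given $\chi$, each permitted shape gives one class. Apart from the torus in type $D_n$, the group $W_L$ consists of all signed permutations of $i$ letters, and $F$ fixes its classes. Since $p$ is odd, $\z_L$ is the natural module $K^i$, and $\dim\z_L^w$ is the number of positive cycles of $w$. So the datum contributes $b_i$. In the same way the torus in type $D_n$ contributes $d_n^\epsilon$.
\end{proof}

{\it Remark:} By Gauss's identity $\sum_{j\ge0}u^{j(j+1)/2}=\prod_i(1+u^i)^2(1-u^i)$, the first case gives $\sum\sigma_nu^n=\prod_i(1+u^i)^2/(1-qu^i)$, in agreement with \cite{FGS}.

\begin{thm} \label{boundodd} If $q$ is odd, then $k(\g)\le\sigma_n$.
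\end{thm}

\begin{proof} This is clear in type $C_n$, which includes $B_2$. In the other types we show that $k(\g)\le b_n+b_{n-1}$. By \eqref{growth}, $b_0+\dots+b_i\le\frac32b_i$.

In type $B_n$ with $n\ge3$, the terms other than $b_n$ total at most $\frac32b_{n-4}+\frac32b_{\lfloor n/2\rfloor}\le(\frac1{18}+\frac12)b_{n-1}$. In type $D_n$ we have $d_n^\epsilon\le b_n-f_{n-1}+f_{n/2}\le b_n$. For $n\ge5$ the other terms total at most $\frac32b_{n-2}+3b_{\lfloor n/2\rfloor}\le(\frac12+\frac13)b_{n-1}$. For $n=4$ they total at most $3b_2\le b_3$.
\end{proof}

\subsection{Even characteristic}

Now the only cuspidal datum is $(T,1)$, but $\ft$ depends on the isogeny type. Put $h=(\frac12,\dots,\frac12)$ and $\Lambda=\{y\in\ZZ^n:\sum y_i\text{ is even}\}$. The lattice $Y$ is $\ZZ^n$ for $Sp$ and $SO$, and $\Lambda$ for the spin groups. It is the dual lattice $\Lambda^*=\ZZ^n+\ZZ h$ for the adjoint groups of types $C_n$ and $D_n$. It is $\Lambda^+=\Lambda+\ZZ h$ for the half-spin groups, where $n$ is even and $\epsilon=1$.

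Suppose that $w$ has $\ell$ cycles. Let $\va\in\mathbb{F}_2^\ell$ be the indicator vector of the cycles of odd length, and $\vb\in\mathbb{F}_2^\ell$ that of the negative cycles.

\begin{thm} \label{even} Let $q$ be even. Then $k(\g)=\sum_wq^{\ell+\eta}$, summed over the $F$-stable classes of $W$, where $\eta$ is as follows.
\[ \begin{array}{l|c|c|c|c}
Y & \va,\vb\text{ independent} & \va\ne0,\ \vb\in\{0,\va\} & \va=0\ne\vb & \va=\vb=0\\ \hline
\ZZ^n & 0&0&0&0\\
\Lambda,\ \Lambda^* & -1&0&0&1\\
\Lambda^+,\ 4\mid n & -2&0&0& 2\text{ and }0\\
\Lambda^+,\ 4\nmid n & -2&0&-1&1
\end{array} \]
The double entry gives the values on the two classes with that cycle type. In particular $k(\g)=\sum_jf_jf_{n-j}$ for $Sp(2n)$ and $SO(2n+1)$. For $Spin(2n+1)$ and the adjoint group of type $C_n$,
\[ k(\g)=\frac1q\Big(\sigma_n+(q-1)\big(\sigma_{n/2}+2f_n+(q-2)f_{n/2}\big)\Big). \]
\end{thm}

\begin{proof} We must show that $\dim(Y/2Y)^w=\ell+\eta$. This is clear for $\ZZ^n$. Let $t$ be the dimension of the span of $\va$ and $\vb$. For $\Lambda^*$, the coinvariants of $w$ on $Y/2Y$ are generated by $h$ and one element for each cycle. The relations come from $2h$ and $(1-w)h$, and they are $\va$ and $\vb$. So $\eta=1-t$. The same holds for $\Lambda$ by duality.

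Let $Y=\Lambda^+$, so that $2Y=2\Lambda\cup(2h+2\Lambda)$. We solve $(w-1)y\in2Y$. If $I$ is the set of coordinates whose sign $w$ changes, then $(w-1)y$ has coordinate sum $-2\sum_{i\in I}y_i$. When $\va=\vb=0$, represent the first class by a permutation and the second by its conjugate under one sign change. Then $I$ is empty, or consists of two consecutive points of a cycle.

An element $y\in\ZZ^n$ lies in $\Lambda$ and has $(w-1)y\in2\Lambda$ exactly when $y$ is constant modulo $2$ on each cycle and the resulting vector is orthogonal to $\va$ and $\vb$. Both $2Y$ and $2\ZZ^n$ contain $2\Lambda$ with index $2$, so these solutions give a subspace of $Y/2Y$ of dimension $\ell-t$. Each of the following two kinds of solution, if present, adds $1$ to the dimension.

The first kind has $y\in\Lambda$ and $(w-1)y\in2h+2\Lambda$. The parity of $y$ must alternate along each cycle, so $\va=0$, and then $y\in\Lambda$ means $4\mid n$. The remaining condition is that $\sum_{i\in I}y_i$ be even. If $\vb\ne0$, this can be arranged by switching parities on a negative cycle. If $\vb=0$, it holds for the first class and fails for the second.

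The second kind has $y\notin\Lambda$. Then $y=z/2+2v$, where $v\in\ZZ^n$ and $z\in\{\pm1\}^n$ has an even number of minus signs. Such a $y$ is a solution exactly when $wz=\pm z$, which requires $\vb\in\{0,\va\}$. If $\va\ne0$ this condition suffices, since $z$ can be negated on a cycle of odd length. If $\va=\vb=0$, then $z=2h$ works for the first class. For the second class, the number of minus signs is odd if $wz=z$, and congruent to $1+n/2$ modulo $2$ if $wz=-z$. So a solution exists exactly when $4\nmid n$. This completes the table.

In type $B_n$, the sum of $q^\ell$ over the classes with $\va=0$ is $\sigma_{n/2}$. Over those with $\vb=0$, or those with $\vb=\va$, it is $f_n$. Over those with $\va=\vb=0$ it is $f_{n/2}$. The last formula follows.
\end{proof}

{\it Remark:} For $Spin(2n+1)$ with $n\ge3$ the leading term is only $2q^n$. Nevertheless $k(\g)\ge\sigma_n/q\ge(n+1)q^{n-1}$, so $k(\g)/q^n$ is unbounded for fixed $q$.

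\begin{thm} \label{boundeven} If $q$ is even, then $k(\g)\le\sigma_n$.
\end{thm}

\begin{proof} We compare with $\sigma_n$, the sum of $q^\ell$ over all signed cycle types. Only the types with $\va=\vb=0$ can contribute more than $q^\ell$ to $k(\g)$, so we may assume that $n$ is even. Call a type special if it has exactly one negative cycle, and this has length $1$. The special types contribute $qf_{n-1}$ to $\sigma_n$.

In types $B_n$ and $C_n$ with $Y\ne\ZZ^n$, the excess is $(q-1)f_{n/2}$. Special types have $\eta=-1$, so they give a deficit $(q-1)f_{n-1}$, which is at least as large. In type $D_n$ with $n\ge4$ the excess is at most $q^2f_{n/2}$. Special types do not occur, and $qf_{n-1}\ge q^2f_{n/2}$.
\end{proof}

\section{Exceptional groups}

\begin{proof}[Proof of Theorem \ref{exc}] For ${}^3D_4$ the only $F$-stable datum is $(T,1)$. Writing negative cycles with bars, the $F$-stable classes are $1111$, $211$, $31$, $2\bar1\bar1$, $\bar1\bar1\bar1\bar1$, $\bar3\bar1$ and $\bar2\bar2$. Their exponents were found in Section 4.

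In the other types, the data besides $(T,1)$ were listed in the proof of Theorem \ref{simple}. For $G_2$, $F_4$ and $E_8$ they contribute $1$. For simply connected $E_6$ and $E_7$, each $F$-stable $\chi\ne1$ gives $L=G$ and one proper Levi subgroup $L$. Here $W_L$ has type $G_2$ with $p\ne3$, or type $F_4$ with $p\ne2$. Its reflection representation is irreducible modulo $p$, so the choice of lattice does not matter. Thus $\chi$ contributes the value for $G_2$ or $F_4$ when $G$ has type $E_6$ or $E_7$ respectively. In type $E_6^\epsilon$ the nontrivial characters are $F$-stable exactly when $3\mid q-\epsilon$, and the addition in the theorem is made once for each of the two; that is,
\[ k(\mathfrak e_6^{\rm sc})=k(\mathfrak e_6^{\rm ad})+2k(\g_2)\quad(3\mid q-\epsilon),\qquad k(\mathfrak e_7^{\rm sc})=k(\mathfrak e_7^{\rm ad})+k(\mathfrak f_4)\quad(q\text{ odd}). \]

It remains to compute $\sum_wq^{\dim\ft^w}$. All classes of $W$ are $F$-stable, and by duality we may take $Y$ to be the coroot lattice. We have $\dim\ft^w=\operatorname{rank}Y^w+\tau$, where $\tau$ is the $p$-rank of the torsion subgroup $M$ of $Y/(1-w)Y$. Counting the classes in Carter's tables \cite{Ca} by the rank of $Y^w$ gives the first row for each type.

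Choose a parabolic subgroup $W_J$ in which $w$ is elliptic. Let $Q_J\subseteq P_J$ be its coroot and coweight lattices, and let $Y_J$ be the orthogonal projection of $Y$ to their span. Then $Y_J=P_J$, except that the index is $3$ if $J\supseteq2A_2$ in $E_6$, and $2$ if $J\supseteq(3A_1)''$ in $E_7$. The following facts determine $\tau$ from the characteristic polynomials in \cite{Ca}.
\begin{enumerate}
\item $M=Q_J/(1-w)Y_J$ has order $\det(1-w\,|\,Q_J)/[Y_J:Q_J]$.
\item If $J$ is simply laced and $Y_J=P_J$, then $M$ is a product of two isomorphic groups. Indeed $(x,(1-w)^{-1}y)$ modulo $\ZZ$ is a nondegenerate alternating form on $M$; compare Reeder \cite{Re}.
\item If the minimal polynomial of $w$ on $Q_J$ is the cyclotomic polynomial $\Phi_{p^i}$, then $pM=0$.
\item If $p=2$, then $\ft^w=\ft^{-w}$.
\end{enumerate}
For $E_6$ with $p=2$, fact (2) applies to the $2$-part of $M$, since $[P_J:Y_J]$ is odd. The classes with $\tau>0$ are listed below. When two classes share a name, a star marks the one which is not a Coxeter class of a parabolic subgroup. For $E_7$ with $p=2$ we list only classes of determinant $1$; by (4) these give half of the sum.

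\begin{center}
\begin{tabular}{l|c|p{3.5in}}
 & $\tau$ & classes\\ \hline
$G_2$, $p=3$ & 1 & $A_2$\\
$G_2$, $p=2$ & 2 & $A_1{+}\tilde A_1$\\ \hline
$F_4$, $p=3$ & 2 & $A_2{+}\tilde A_2$\\
$F_4$, $p=2$ & 1 & $2A_1$, $A_3$, $B_2{+}A_1$, $B_4$\\
 & 2 & $3A_1$, $2A_1{+}\tilde A_1$, $D_4$, $D_4(a_1)$, $C_3{+}A_1$, $A_3{+}\tilde A_1$\\
 & 4 & $4A_1$\\ \hline
$E_6$, $p=3$ & 1 & $2A_2$, $2A_2{+}A_1$, $A_5$, $A_5{+}A_1$, $E_6$, $E_6(a_1)$, $E_6(a_2)$\\
 & 3 & $3A_2$\\
$E_6$, $p=2$ & 2 & $4A_1$, $A_3{+}2A_1$, $A_5{+}A_1$\\ \hline
$E_7$, $p=3$ & 2 & $3A_2$, $A_5{+}A_2$\\
$E_7$, $p=2$ & 1 & $4A_1$, $(A_3{+}A_1)''$, $A_3{+}A_2{+}A_1$, $A_5{+}A_1$, $D_5{+}A_1$, $D_5(a_1){+}A_1$, $D_6$, $D_6(a_1)$, $D_6(a_2)$\\
 & 2 & $(4A_1)^*$, $(A_5{+}A_1)^*$, $2A_3$\\
 & 3 & $A_3{+}3A_1$, $D_4{+}2A_1$\\
 & 5 & $6A_1$\\ \hline
$E_8$, $p=5$ & 2 & $2A_4$\\
$E_8$, $p=3$ & 2 & $3A_2$, $3A_2{+}A_1$, $A_5{+}A_2$, $A_5{+}A_2{+}A_1$, $A_8$, $E_6{+}A_2$, $E_6(a_2){+}A_2$\\
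 & 4 & $4A_2$\\
$E_8$, $p=2$ & 2 & $(4A_1)^*$, $5A_1$, $(A_3{+}2A_1)^*$, $A_2{+}4A_1$, $A_3{+}3A_1$, $D_4{+}2A_1$, $(2A_3)^*$, $(A_5{+}A_1)^*$, $A_3{+}A_2{+}2A_1$, $2A_3{+}A_1$, $A_5{+}2A_1$, $A_7^*$, $D_4{+}A_3$, $D_4(a_1){+}A_3$, $D_5{+}2A_1$, $D_6{+}A_1$, $D_6(a_2){+}A_1$, $A_5{+}A_2{+}A_1$, $A_7{+}A_1$, $D_5(a_1){+}A_3$, $D_8$, $D_8(a_1)$, $D_8(a_2)$, $D_8(a_3)$, $E_7{+}A_1$, $E_7(a_2){+}A_1$, $E_7(a_4){+}A_1$\\
 & 4 & $6A_1$, $A_3{+}4A_1$, $D_4{+}3A_1$, $2A_3{+}2A_1$, $2D_4$, $2D_4(a_1)$, $D_6{+}2A_1$\\
 & 6 & $7A_1$, $D_4{+}4A_1$\\
 & 8 & $8A_1$
\end{tabular}
\end{center}

A listed class whose diagram has $j$ nodes contributes $q^{r-j+\tau}$ in place of $q^{r-j}$. This gives the remaining rows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}] The sum in Theorem \ref{main} contains the term $q^r$, and has at least two terms because $\g^F$ has a nonzero nilpotent element. So $k(\g)>q^r$.

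For classical groups, $k(\g)\le\sigma_r$ by Theorems \ref{boundA}, \ref{boundodd} and \ref{boundeven}. For $G_2$, compare with the value of $\sigma_2$ in Section 3. For $r\ge4$, \eqref{growth} and \eqref{sigma} give $\sigma_r\ge q^{r-4}\sigma_4$, where
\[ \sigma_4=q^4+3q^3+7q^2+12q+9\quad(q\text{ odd}),\qquad \sigma_4=5q^4+6q^3+7q^2+2q\quad(q\text{ even}). \]
For the remaining groups, the values just computed give $k(\g)/q^r\le1+3/q+7/q^2$ for odd $q$. They give $k(\g)/q^r<5$ for even $q\ge4$, and $k(\g)/q^r<8$ for $q=2$, where $\sigma_4/q^4=10$. So $k(\g)\le\sigma_r$ in all cases.

Finally $\sum_r\sigma_r(u/q)^r=B(u)/(1-u)^j$, with $j=1$ for $q$ odd and $j=2$ for $q$ even. Here $B$ has nonnegative coefficients, infinitely many of them positive, and $B(1)$ is the infinite product in the theorem. So $\sigma_r/q^r$, respectively $\sigma_r/((r+1)q^r)$, is less than $B(1)$ and tends to it. The numerical bounds come from $q=3$ and $q=2$.
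\end{proof}

\section{Commuting varieties}

Let $X_G$ be the variety of pairs $(g,x)\in G\times\g$ with $g$ fixing $x$. For the symplectic and even dimensional orthogonal groups in characteristic $2$, its dimension and its components of maximal dimension were found in \cite{FGS}. We can now count these components for every connected reductive group.

\begin{thm} The variety $X_G$ has dimension $\dim G+r$. The number $c$ of its components of this dimension is the number of conjugacy classes of $W$ acting trivially on $\ft$. If $p$ is odd, then $c=1$. If $p=2$ and $G$ is simple, then:
\begin{enumerate}
\item $c=r+1$ if $G$ is isomorphic to $Sp(2r)$ or $SO(2r+1)$;
\item $c=\lfloor r/2\rfloor+1$ if $G$ is isomorphic to $SO(2r)$;
\item otherwise $c=2$ if $-1\in W$, and $c=1$ if not.
\end{enumerate}
\end{thm}

\begin{proof} By the orbit counting lemma, $|X_G^F|=|G^F|\,k(\g)$. Take $F$ split and fixing every component of $X_G$, and pass to its powers. The terms of degree $r$ in Theorem \ref{main} are those with $L=T$ and $\ft^w=\ft$, so the Lang--Weil estimate gives the first two assertions. For $p$ odd, an element of finite order in $GL(Y)$ which is trivial modulo $p$ is trivial, by Minkowski's lemma. For $p=2$, read off the leading coefficients in Theorems \ref{exc}, \ref{typeA} and \ref{even}.
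\end{proof}

{\it Remark:} We do not determine the components of smaller dimension, which can exist. Let $G=PGL(p)$ with $p$ odd. The pairs whose lifts satisfy $gxg^{-1}=x+\lambda$ with $\lambda\ne0$ form a nonempty open subset of $X_G$. The eigenvalues of such an $x$ form a coset of $\mathbb{F}_p\lambda$, so this subset has dimension only $\dim G+1$.

\medskip

\noindent{\it Correction to the statement of Theorem \ref{exc}.} In simply connected type $E_6^\epsilon$ with $3\mid q-\epsilon$, the quantity added is {\it twice} the value for $G_2$, once for each nontrivial central character, as proved and displayed in Section 5.

\end{document}
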